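# The One-Round Voronoi Game on Convex Boards: Higher Dimensions and Winning Margins

Claude

*Autonomous unpublished manuscript*

## Abstract

In the one-round Voronoi game, Wilma places $n$ points on a board, Barney answers with $n$ points, and each receives the part of the board nearest to his or her points. Fekete and Meijer determined the winner on planar rectangles and asked what margin Barney can guarantee.

We determine the winner on boxes in every dimension $d\ge2$. If $\rho$ is the ratio of the second longest side to the longest, Barney wins exactly when $n\ge3$ and $\rho>\sqrt2/n$, or $n=2$ and $\rho>\sqrt3/2$. For $n\ge3$ his optimal margin is then $\Theta(\min\{1,n\rho-\sqrt2\}^2)$, with constants depending only on $d$.

On a general convex board, we show that Barney wins unless the board is a right cylinder over a centrally symmetric base whose length reaches a threshold, which we determine exactly. This holds for all planar boards and all $n\ge2$. For $d\ge3$ it holds for all boards once $n\ge n_0(d)$, and for all $n\ge2$ outside a special class of boards.

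**Keywords:** Voronoi diagram, Voronoi game, competitive facility location, convex body.

## 1 Introduction

A firm that opens its branches first can occupy the best sites, but a competitor who comes later can exploit every weakness of that choice. The *Voronoi game* of Ahn et al. [1] models this conflict. In its one-round version, Wilma places a set $W$ of $n$ white points on a board $Q$, and then Barney places $n$ black points. Every point of $Q$ goes to the owner of the nearest site. A player wins by obtaining more than half of the volume.

On a segment, Wilma wins with equally spaced points [1]. Cheong, Har-Peled, Linial and Matoušek [5] proved that on a square, and also in higher dimensions, Barney wins by a fixed margin when $n$ is large. Fekete and Meijer [6] settled the game on a rectangle of aspect ratio $\rho\le1$: Barney wins if $n\ge3$ and $\rho>\sqrt2/n$, or if $n=2$ and $\rho>\sqrt3/2$, and Wilma wins otherwise. Later work has treated rectangles with Manhattan distances [4] and finite sets of customers [2, 3]. To our knowledge, three questions have remained open:

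- Who wins in higher dimensions?
- Who wins on boards of other shapes? (See [5, 6].)
- Can Barney guarantee a fixed margin whenever he wins, and how does it depend on the aspect ratio? (See the conclusion of [6].)

For a box with sides $L_1\ge\dots\ge L_d$ and $\rho=L_2/L_1$, we prove the following.

- The characterization of Fekete and Meijer holds in every dimension. The sides $L_3,\dots,L_d$ do not affect the winner (Theorem 12).
- If $n\ge3$ and $n\rho>\sqrt2$, Barney's share under optimal play is $\frac12+\Theta(\min\{1,n\rho-\sqrt2\}^2)$ (Theorem 15). This is new also for rectangles. For cubes it gives a constant margin for every $n\ge3$.

Call a convex body *exceptional* if it is centrally symmetric and has three pairwise non-parallel facets with linearly dependent normals. Smooth bodies, boxes and round cylinders are not exceptional. For general convex boards and $n\ge2$ we prove:

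- Barney wins unless $Q$ is a right cylinder with a centrally symmetric base $K$ and length at least $2n\,a_n(K)$, where $a_n(K)$ is given by (3) and (6). This holds if $d=2$, or $n=2$, or $n\ge n_0(d)$, or $Q$ is not exceptional (Theorem 14).

In particular, the thin rectangles of [6] are the only convex planar boards on which Barney fails to win for $n\ge2$. In each dimension $d\ge3$, we leave open finitely many values of $n$ on exceptional boards.

Section 2 collects the basic tools. Section 3 shows that Wilma must put her points in a row, and Section 4 decides when a row is good enough. Section 5 treats large $n$ and the margin, and Section 6 describes what remains.

## 2 Preliminaries

The board $Q\subset\mathbb R^d$, $d\ge2$, is compact and convex with nonempty interior. We write $|\cdot|$ for volume of the appropriate dimension, and put $V=|Q|/n$. The Voronoi cell of $w\in W$ in $Q$ is $C(w)$. A *wall* is a facet shared by two cells. Each cell is the intersection of $Q$ with the half-spaces given by its walls, and each of its facets is a wall or lies in $\partial Q$.

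A black point $p$ *steals* the convex set
$$S(p)=\{z\in Q:\|z-p\|<\operatorname{dist}(z,W)\},\qquad A(p)=|S(p)|.$$
Barney receives the union of the sets he steals. We may allow $p\notin Q$, because moving $p$ to the nearest point of $Q$ can only enlarge $S(p)$. The *margin* $\mu(W)$ is the supremum of Barney's share of $Q$, minus $1/2$.

Let $H$ be a half-space with $w$ on its boundary. A black point next to $w$ steals $C(w)\cap H$, up to an arbitrarily small loss. We call this *taking a half* of $C(w)$. Since $S(p)$ is convex and does not contain $w$, the half can be chosen to avoid any one given set $S(p)$.

The *imbalance* of $w$ is $\beta(w)=\max_H|C(w)\cap H|-|C(w)|/2$. By Funk's theorem (see [7]), a convex body that is bisected by every hyperplane through a point is symmetric about that point. So $\beta(w)=0$ exactly when $C(w)$ is symmetric about $w$.

We call $W$ *safe* if every cell has volume $V$ and is symmetric about its site, and $A(p)\le V/2$ for all $p$. The strategies in the first lemma come from [5, 6].

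**Lemma 1.** *We have $\sum_w\beta(w)\le\mu(W)|Q|$ and $\sum_w\big||C(w)|-V\big|\le4\mu(W)|Q|$. Barney can win against $W$ if and only if $W$ is not safe.*

**Proof.** Taking the largest half of every cell gives the first inequality.

For the second, Barney takes both halves of the $\lfloor n/2\rfloor$ largest cells and, if $n$ is odd, the largest half of the next one. This gives at least $|Q|/2+\frac12\sum_w||C(w)|-M|$, where $M$ is a median cell volume. The last sum is also at least $n|V-M|$, and the triangle inequality gives the claim.

So Barney wins unless all cells are symmetric and have volume $V$. If they do and $A(p)>V/2$, he wins with $p$ and $n-1$ halves that avoid $S(p)$. Against a safe set he gets at most $nV/2$. $\square$

Our main tool measures what happens when a black point moves away from a white one.

**Lemma 2.** *Let the cell $C$ be symmetric about its site $0$, and let $a_F$ be the distance from $0$ to the hyperplane of a wall $F$ of $C$. If $v$ is a unit vector and $A(tv)\le|C|/2$ for all small $t>0$, then*
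$$\sum_F\frac1{a_F}\int_F(v\cdot z)_+\,dz\ \le\ |C\cap v^\perp|.\tag{1}$$

**Proof.** From $C$, the point $tv$ steals the part where $v\cdot z>t/2$. Its volume is $|C|/2-\frac t2|C\cap v^\perp|+o(t)$.

A point $z$ of the cell across $F$, at distance $\tau$ from the hyperplane of $F$, is stolen if $4a_F\tau<2t\,v\cdot z-t^2$. So over each relative interior point $z$ of $F$, the stolen layer has thickness $t(v\cdot z)_+/(2a_F)+o(t)$. Divide by $t/2$ and apply Fatou's lemma. $\square$

**Corollary 3.** *Suppose (1) holds for all unit vectors in the span of the wall normals of $C$.*

*(a) If $C$ is a right or oblique cylinder over a wall $F$, then all its walls are parallel to $F$.*

*(b) $C$ is not an orthogonal product $P\times C'$, where $P$ is a polytope of dimension at least two and every facet of $P$ gives a wall of $C$.*

**Proof.** (a) Let $v$ be the outer normal of $F$. Then $F$ alone contributes $|F|=|C\cap v^\perp|$ to (1). A wall not parallel to $F$ is a lateral facet and would add a positive amount.

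(b) Let $E$ be the span of $P$, and let $v\in E$. Sum over the walls $F$ given by $P$, with outer normals $u_F$. The divergence theorem gives $|C\cap v^\perp|=\sum_F\int_{F\cap\{v\cdot z>0\}}v\cdot u_F\,dz$. So (1) implies
$$\sum_F\int_{F\cap\{v\cdot z>0\}}v\cdot(z/a_F-u_F)\,dz\le0.$$
Average over the unit vectors $v\in E$. If $z_E$ is the projection of $z$ to $E$, the mean of $v\,\mathbf 1_{v\cdot z>0}$ is a fixed positive multiple of $z_E/\|z_E\|$. Hence
$$\sum_F\int_F\left(\frac{\|z_E\|}{a_F}-\frac{a_F}{\|z_E\|}\right)dz\le0 .$$
This is impossible, since $\dim E\ge2$ gives $\|z_E\|>a_F$ almost everywhere on $F$. $\square$

## 3 A Reduction to Rows

From now on $n\ge2$. We call $W$ a *row* if $Q$ is a right cylinder over a centrally symmetric base, and $W$ consists of the centers of $n$ congruent slices parallel to that base.

On a rectangle, symmetry of the cells already forces a grid [6]. On other boards it does not, as a regular hexagon cut into three rhombi shows. So we also use the bound on $A(p)$.

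**Lemma 4.** *A safe set is a row if any one of the following holds:*

1. *some cell is a cylinder over one of its walls;*
2. *all walls of some cell are parallel;*
3. *two cells with a common wall have a convex union.*

**Proof.** By Corollary 3(a), a cell with property 1 has property 2.

If $C(w)$ has property 2, each of its walls $F=C(w)\cap C(w')$ is a full hyperplane section of $Q$. Every segment from $C(w)$ to $C(w')$ then meets $F$, so their union is convex.

Now let $C(w)\cup C(w')$ be convex. Its extreme sections parallel to $F$ are $2w-F$ and $2w'-F$, and its middle section is $F$. Convexity gives $w+w'-F\subseteq F$, so $F$ is symmetric about $(w+w')/2$. The three sections are therefore translates of one another along $w'-w$. In each direction parallel to $F$, the support function of a section is concave in its height and takes the same value at three heights, so it is constant. Thus both cells are right cylinders over $F$ and have property 1.

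These implications spread from cell to neighboring cell and show that $W$ is a row. $\square$

**Lemma 5.** *If $W$ is safe, then $Q$ is centrally symmetric. If $Q$ is also not exceptional, then $W$ is a row.*

**Proof.** The surface area measures of the cells are even. Their sum exceeds that of $Q$ by the contribution of the walls, which is also even. So $Q$ and $-Q$ have the same surface area measure. This measure determines a convex body up to translation [8], so $Q$ is centrally symmetric.

Next we follow the strips of [6]. Cross a wall and pass to the opposite facet of the cell entered, and repeat while that facet is a wall. The walk ends in $\partial Q$, so every wall is parallel to a facet of $Q$.

Suppose $Q$ is not exceptional, and take a generic point of a $(d-2)$-face of the diagram in the interior of $Q$. Its nearest sites form a polygon inscribed in a circle. The sides of this polygon are normal to the walls at the face, so they have only two directions. The polygon is therefore a rectangle, and each of the four walls is continued by another one in the same hyperplane.

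Consequently the union of the walls in a hyperplane $H$ has no relative boundary in $H\cap\operatorname{int}Q$. It is thus empty or all of $H\cap Q$. So the cells are the regions of a hyperplane arrangement in $Q$. Two adjacent regions have a convex union, and Lemma 4 applies. $\square$

In the plane, no board has to be excluded.

**Lemma 6.** *If $d=2$, every safe set is a row.*

**Proof.** Suppose $W$ is safe but not a row. Take any wall $F$, say between $w=(0,0)$ and $w'=(2a,0)$, and let $p=(a,0)$.

For $0\le\xi\le a$, take $z\in C(w)$ with abscissa $\xi$ and $z'\in C(w')$ with abscissa $\xi+a$, and put $m=(z+z')/2$. The vectors $z-z'$ and $(z-w)-(z'-w')$ have equal length. So the parallelogram law gives, for every $q\in W$,
$$2\|m-q\|^2-2\|m-p\|^2=\big(\|z-q\|^2-\|z-w\|^2\big)+\big(\|z'-q\|^2-\|z'-w'\|^2\big)\ge0.\tag{2}$$
The midpoints $m$ thus form a compact subset of $\overline{S(p)}$. Its vertical chords are averages of the chords of two half cells, so its area is $V/2$. As $W$ is safe, it is all of $\overline{S(p)}$.

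Let $0<\xi<a$, and choose $z$ and $z'$ topmost. Then $m$ lies on the boundary of $\overline{S(p)}$, which leaves two possibilities. Either $m\in\partial Q$, and the segment $zz'$ lies in $\partial Q$. Or (2) is an equality for some $q$, and the segment lies in $C(q)$; here $q\ne w'$ because $\xi<a$. In both cases the segment misses the interior of $C(w')$.

Letting $\xi\to a$, we see that the boundary of $C(w')$ is straight from the top of $F$ to the point above $w'$. The same holds below. By Lemma 4 the cell is not a parallelogram. So it is a centrally symmetric hexagon with a long diagonal parallel to $F$.

By Lemma 4, every cell has two non-parallel walls, and the last conclusion applies to both. Hence every cell is an affinely regular hexagon. Such a hexagon is determined by its center and one side, so neighboring cells are mirror images in their common wall.

Three consecutive exterior angles of a cell sum to $180^\circ$. So a wall has an endpoint at which both its cells have an obtuse angle. This point is interior to $Q$, and all cells around it have equal angles there. There are therefore three of them, with angles of $120^\circ$. Reflection in each of the three walls exchanges the other two, so these walls have equal length. It follows that these cells, and hence all cells, are regular hexagons.

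But some point of $\partial Q$ lies in two cells. Their angles there sum to at least $240^\circ$, which contradicts convexity. $\square$

For $n=2$, each cell has just one wall, so Lemma 4 applies directly. We have proved:

**Theorem 7.** *If $d=2$, or $n=2$, or $Q$ is not exceptional, then Barney wins against every set that is not a row.*

## 4 Critical Lengths

Let $Q=I\times K$, where $I$ is an interval and $K=-K\subset\mathbb R^{d-1}$. Let $W$ be a row with spacing $2a$, and identify its sites with points of $I$. We normalize volume so that $|K|=1$. Then $W$ is safe exactly when $A(p)\le a$ for all $p$.

A point on the axis steals at most $a$, with equality only if it lies in one of the $n-1$ gaps between white points. Two points in the same gap steal overlapping sets. Therefore *Wilma wins if $A(p)<a$ for every $p$ off the axis.*

Write such a point as $p=(x,tv)$, with $t>0$ and $\|v\|=1$. Let $s=v\cdot z$ for a uniformly random $z\in K$, and put $T(y)=\mathbb P(s>y)$. Then
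$$A(p)=\int_IT(\varphi(\xi))\,d\xi,\qquad \varphi(\xi)=\max_{w\in W}\frac{(\xi-x)^2+t^2-(\xi-w)^2}{2t}.$$
The function $\varphi$ is convex, with slope $(w-x)/t$ over the cell of $w$.

For $n\ge3$ we define, independently of $n$,
$$a_n(K)^2=\sup_{\|v\|=1,\ y>0}\ \frac{y\;\mathbb E\big[\,|s|\,\mathbf 1_{|s|>y}\big]}{\mathbb P(|s|\le y)}.\tag{3}$$
To use this definition, consider the even function $h(y)=\mathbb E|s-y|$. For $y\ge0$ we have $h'(y)=\mathbb P(|s|\le y)$ and $h(y)-yh'(y)=\mathbb E[|s|\mathbf 1_{|s|>y}]$. Differentiation shows that, for $\alpha>0$,
$$\alpha\ge a_3(K)\iff\text{for every }v,\ \ \frac{h(y)}{\sqrt{\alpha^2+y^2}}\ \text{ is nondecreasing for }y\ge0.\tag{4}$$
This quotient tends to $1$ as $y\to\infty$.

**Lemma 8.** *Let $a=1$, $0\in W$, $0\le x\le1$ and $\alpha\ge\max\{1,a_3(K)\}$. Put $\delta=\sqrt{x^2+t^2}$ and $\delta_\pm=\sqrt{(2\pm x)^2+t^2}$. Then*
$$A(p)-1\ \le\ \frac{t^2}{4-x^2}\left(\frac{4\alpha\delta}{3\delta+\delta_+}-1\right)+(\alpha-1)\delta.\tag{5}$$
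*If $y_0=(\delta^2-2x)/(2t)$ satisfies $|y_0|>\max|s|$, then (5) also holds with $\alpha=1$.*

**Proof.** By continuity we may assume $x>0$. We have $\varphi(1)=y_0$ and $\varphi(-1)=y_1:=(\delta^2+2x)/(2t)\ge|y_0|$. Put $G(y)=\int_y^\infty T=(h(y)-y)/2$. The slopes of $\varphi$ give
$$\begin{aligned}A(p)&\le\frac tx\big(G(y_0)-G(y_1)\big)+\frac{t\,G(y_0)}{2-x}+\frac{t\,G(y_1)}{2+x}\\&=1-\frac{t^2}{4-x^2}+\frac{t\,h(y_0)}{x(2-x)}-\frac{t\,h(y_1)}{x(2+x)}.\end{aligned}$$

Let $R_i=\sqrt{1+y_i^2}$. Then $R_0=\delta\delta_-/(2t)$ and $R_1=\delta\delta_+/(2t)$, so $R_1-R_0\le\delta x/t$. By (4), $\lambda:=h(y_0)/R_0\le\alpha$. By (4) and concavity of the square root,
$$\frac{h(y_1)}{h(y_0)}\ge\sqrt{1+\frac{R_1^2/R_0^2-1}{\alpha^2}}\ge1+\frac{R_1/R_0-1}{\alpha^2}.$$
Since $\lambda(1-\alpha^{-2})\le2(\alpha-1)$, this yields $h(y_1)\ge\lambda R_1-2(\alpha-1)\delta x/t$. Substituting, we obtain
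$$\begin{aligned}A(p)-1&\le\frac{\lambda\delta}{2x}\left(\frac{\delta_-}{2-x}-\frac{\delta_+}{2+x}\right)-\frac{t^2}{4-x^2}+(\alpha-1)\delta\\&=\frac{t^2}{4-x^2}\left(\frac{4\lambda\delta}{(2+x)\delta_-+(2-x)\delta_+}-1\right)+(\alpha-1)\delta.\end{aligned}$$
As $x\le1$, we have $\delta_\pm\ge\delta$, and the inner denominator is at least $3\delta+\delta_+$. This proves (5).

We used the monotonicity in (4) only for $y\ge|y_0|$. If $|y_0|>\max|s|$, then $h(y)=y$ on that range, and monotonicity holds with $\alpha=1$. $\square$

**Lemma 9.** *For $n\ge3$, a row is safe if and only if $a\ge a_n(K)$. In that case Wilma wins.*

**Proof.** Scale so that $a=1$. If $a_n(K)\le1$, then (5) with $\alpha=1$ gives $A(p)<1$ off the axis, because $\delta_+>\delta$.

Conversely, let the row be safe. Apply (1) to an inner cell and the direction $(y,v)/\sqrt{1+y^2}$, with $y>0$. It reads
$$\frac{h(y)}{\sqrt{1+y^2}}\le\frac{\sqrt{1+y^2}}{y}\,h'(y),$$
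which is the monotonicity in (4) for $\alpha=1$. $\square$

For $n=2$ there is no inner cell, and the threshold is different. For $y\in\mathbb R$ and $c,c'\ge0$, put $\Phi(y,c,c')=\int_0^2\big(T(y+c\xi)+T(y+c'\xi)\big)\,d\xi$. Define
$$a_2(K)^2=\sup\{cc'+y(c+c'):\ \Phi(y,c,c')>1\text{ for some }v\}.\tag{6}$$

**Lemma 10.** *For $n=2$, a row is safe if and only if $a\ge a_2(K)$.*

**Proof.** Let the sites be $0$ and $2a$. If $x<0$, replacing $x$ by $-x$ preserves the volume stolen from the first cell and does not decrease that from the second. So, by symmetry, we may assume $0\le x\le2a$.

Put $y=\varphi(a)$, $c=ax/t$ and $c'=a(2a-x)/t$. Then $A(p)=a\,\Phi(y,c,c')$. The triples obtained are exactly those with $c,c'\ge0$ and $cc'+y(c+c')=a^2$. The claim follows because $\Phi$ is continuous and nonincreasing in $y$. $\square$

We now evaluate both thresholds for boxes.

**Lemma 11.** *Let $K=\prod_k[-r_k,r_k]$ and $r=\max_kr_k$. Then $a_n(K)=r/\sqrt2$ for $n\ge3$, and $a_2(K)=r/\sqrt3$. Wilma wins with every safe row.*

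**Proof.** By the Brunn–Minkowski inequality, the density of $s$ is even and unimodal. So it is a mixture of uniform densities (Khintchine's representation): $s$ is distributed as $RU$, where $U$ is uniform on $[-1,1]$ and $R>0$ is independent of $U$. We have
$$\mathbb ER^2=3\,\mathbb Es^2=\sum_kv_k^2r_k^2\le r^2,$$
and $R\equiv r$ when $v$ is parallel to a longest side of $K$.

*The case $n\ge3$.* With $M=\max\{R,y\}$, we have $\mathbb P(|s|\le y)=y\,\mathbb E(1/M)$ and
$$\mathbb E\big[|s|\mathbf 1_{|s|>y}\big]=\mathbb E\frac{M^2-y^2}{2M}\le\mathbb E\frac{R^2}{2M}\le\frac{r^2}2\,\mathbb E\frac1M .$$
The last step holds because $R^2$ and $1/M$ are oppositely monotone in $R$. Equality is approached for $R\equiv r$ and $y\to0$.

*The case $n=2$.* Let $a=1$. Suppose $r>\sqrt3$, and take $v$ along a longest side of $K$. For the first cell and the direction of $(1/r,v)$, inequality (1) reduces to $1+r^2\le4$. So the row is not safe.

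Now let $r\le\sqrt3$. We show that $\Phi(y,c,c')<1$ whenever $cc'+y(c+c')=1$.

Put $m=y+c$ and $m'=y+c'$, so that $mm'=1+y^2$. The function $T$ is convex on $[0,\infty)$. If $y>0$, its mean over $[y,y+2c]$ is therefore at most its mean over the concentric interval $[0,2m]$, and likewise for $c'$. Hence $\Phi(y,c,c')\le\Phi(0,m,m')\le\Phi(0,m,1/m)$.

So we may assume $y=-b\le0$, and also $c\le c'$. Then
$$mc'=1+bc,\qquad m(c+c')=1+c^2,\qquad 0<m\le\min\left\{c,\frac{1+c^2}{2c}\right\}.$$
Let $\Phi_R$ be the value of $\Phi$ for a fixed $R$. Put $\Psi=c'(\Phi_R-1)$ and $\gamma=\max\{c,\sqrt3\}$. Since $\Phi=\mathbb E\Phi_R$ and $\mathbb ER^2\le3$, it suffices to prove
$$\Psi<\frac{R^2-3}{3\gamma}\qquad\text{for every }R>0.\tag{7}$$

Suppose first that $R\ge c+m$. The first term of $\Phi_R$ equals $1-m/R$, and the second is at most $(R+b)^2/(4Rc')$. Using $c>b$ and $(R+b)^2-4b^2=\frac43R^2-\frac13(R-3b)^2$, we get
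$$\Psi\le\frac{(R+b)^2-4bc-4}{4R}<\frac{R^2-3}{3R}\le\frac{R^2-3}{3\gamma}.$$

Suppose next that $R\le c+m$. Then $\Phi_R=(1/c+1/c')\,\mathbb E(RU+b)_+$, which gives
$$c\Psi=(1+c^2)\,\mathbb E\left(1+\frac{RU-c}{m}\right)_+-1 .$$
For fixed $c$ and $R$ this is convex in $1/m$, so it suffices to check (7) at the ends of the range of $m$. At the lower end, either $m=R-c>0$, which was just treated, or $R\le c$ and $m\to0$. In the latter case $\Psi\to-1/c$, which satisfies (7). At the upper end there are three possibilities.

- *$m=c\le1$.* Here $R\le2c$, so $\Psi=\frac R4+\frac R{4c^2}-\frac1c\le\frac R2-1$. The inequality $\frac R2-1<\frac{R^2-3}{3\sqrt3}$ holds for all $R$, by its discriminant.
- *$c=c'\ge\sqrt3$.* Here $b=(c-1/c)/2\ge c/3$, and
$$\Psi=\frac{(R-b)_+^2}{2R}-\frac1c\le\frac{2R^2}{27b}-\frac1c<\frac{R^2-3}{3c}.$$
- *$1\le c=c'\le\sqrt3$.* The same formula for $\Psi$ holds, and for $b\ge R$ it gives $-1/c$. For $b\le R$ it equals $\frac R2+\frac{b^2}{2R}-\sqrt{1+b^2}$, which is convex in $b^2$. At the ends $b=0$ and $b=\min\{R,1/\sqrt3\}$ it takes values already checked.

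This proves (7). As the inequality is strict, Wilma wins. $\square$

A box is not exceptional, and a row along its $i$th side has $a=L_i/(2n)$ and $r=\max_{k\ne i}L_k/2$. For $n=1$, Wilma wins by playing the center. Together with Theorem 7, this gives:

**Theorem 12.** *Let $Q$ be a box with sides $L_1\ge\dots\ge L_d$, and let $\rho=L_2/L_1$. Barney wins when $n\ge3$ and $\rho>\sqrt2/n$, and when $n=2$ and $\rho>\sqrt3/2$. Otherwise Wilma wins.*

Other bases can be evaluated from (3) too. For the unit ball, $s$ has density proportional to $(1-s^2)^{(d-2)/2}$. For $y<1$ the quotient in (3) is at most $(1-y^2)/d$, and it tends to $1/d$ as $y\to0$. So for $n\ge3$, Wilma wins on a round cylinder of radius $1$ exactly when its length is at least $2n/\sqrt d$.

## 5 Large Games and Winning Margins

Both remaining results rest on one fact: a configuration that is almost safe on a large region looks like a row there.

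We first fix a normalization. If $Q$ is a box, put $Q^*=Q$. Otherwise $Q$ will be symmetric about the origin. John's theorem [8] gives a centered ellipsoid $\mathcal E$ with $\mathcal E\subseteq Q\subseteq\sqrt d\,\mathcal E$, and hence a centered box $Q^*$ with $Q^*/d\subseteq Q\subseteq Q^*$.

Take $Q^*$ axis-parallel, with sides $L_1\ge\dots\ge L_d$. Scale so that $\prod_i\max\{L_i,1\}=n$, which gives $L_1\ge n^{1/d}$. Choose the unit of volume so that $|Q|=n$ and $V=1$. This unit is within a factor $d^d$ of $\prod_i\min\{L_i,1\}$. Writing $D(x,M)$ for a closed ball, we get for $M\ge1$
$$\Omega(\min\{M,L_1\})\ \le\ |Q\cap D(x,M)|\ \le\ O(M^d),\tag{8}$$
with constants depending only on $d$. This holds for all $x\in Q$ if $Q$ is a box, and for $x=0$ otherwise.

Given a sequence of normalized boards, pass to a subsequence along which each $L_i$ converges in $[0,\infty]$. Call the $i$th axis *thin* if $L_i\to0$. *Stretching* means dividing each thin coordinate by $L_i$.

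**Lemma 13.** *Let $(Q_j,W_j)$ be normalized configurations with $0\in Q_j$ and $n_j\ge2$. Assume that all boards are boxes, or that all are symmetric about $0$ and $n_j\to\infty$. Suppose that for each fixed $M$, as $j\to\infty$:*

- *the cells meeting $D(0,M)$ have bounded diameter, volume $1+o(1)$ and imbalance $o(1)$;*
- *$A(p)\le\frac12+o(1)$ for $p\in Q_j\cap D(0,M)$.*

*Then, along a subsequence, the stretched boards converge on bounded sets to a right cylinder, possibly of infinite length. Its base is bounded and its axis is orthogonal to the thin axes. The stretched cells converge to congruent slices of it, and the sites to their centers.*

**Proof.** By (8), boundedly many cells meet any fixed ball. Blaschke selection and a diagonal argument give a closed convex limit board $Q$ with a locally finite tiling by bounded limit cells. These have volume $1$ and imbalance $0$, so they are symmetric about their limit sites. There are at least two of them.

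Let $\pi$ set the thin coordinates to zero. The original distance converges to $\|\pi(z-z')\|$, and we use this distance on $Q$. By Fatou's lemma, $A(p)\le1/2$ for all $p$ in the limit.

No two limit sites have the same image under $\pi$. Otherwise a point next to that image would steal almost half of the union of their cells, which has volume $2$. So the limit cells are the Voronoi cells of the projected sites. For directions orthogonal to the thin axes, the proof of Lemma 2 applies unchanged, and hence so does Corollary 3.

Let $E$ be the space of directions of lines contained in $Q$. From a wall with normal $u$, walk through opposite facets in both directions, as in Lemma 5. If the walk ends, then $u$ is normal to a facet of $Q$, so $u\perp E$. If it never ends, the projected sites form a two-way infinite arithmetic progression in direction $u$. Since the thin coordinates are bounded, $u\in E$.

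Every cell is therefore the product of a polytope in $E$ and a body in $E^\perp$, and all facets of the polytope give walls. By Corollary 3(b), $\dim E\le1$.

If $\dim E=1$, Corollary 3(a) shows that all walls are orthogonal to $E$, as required. If $E=\{0\}$, the boards must be boxes, since an unbounded symmetric convex set contains a line. Then every walk ends, so all walls are parallel to facets of $Q$ and all cells are boxes. By Corollary 3(a) and connectedness, all walls are parallel. In both cases the slices are congruent because their volumes agree. $\square$

This completes our result on general boards.

**Theorem 14.** *For every $d\ge2$ there is an $n_0(d)$ with the following property. Let $Q\subset\mathbb R^d$ be a convex body and $n\ge2$. Assume that $d=2$, or $n=2$, or $n\ge n_0(d)$, or $Q$ is not exceptional. Then Barney wins unless $Q$ is a right cylinder with a centrally symmetric base $K$ and length at least $2n\,a_n(K)$. On such a cylinder he cannot win, and for $n\ge3$ he loses.*

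**Proof.** By Theorem 7 and Lemmas 9 and 10, it remains to show that safe sets are rows when $n$ is large. Suppose there are safe sets $W_j$ on boards $Q_j$ that are not rows, with $n_j\to\infty$. The boards are symmetric by Lemma 5. Center and normalize them.

To apply Lemma 13 we must bound the diameters of the cells. Fix a large $M$, let $j$ be so large that $L_1\ge M$, and take $x\in Q_j\cap D(0,M)$. Shrink $Q_j\cap D(0,M)$ toward $x$ by the factor $1/16$. By (8), the result is a subset of $Q_j\cap D(x,M/8)$ of volume greater than $1/2$. The point $x$ cannot steal all of it, so $\operatorname{dist}(x,W_j)\le M/4$. By convexity, every cell meeting $D(0,M/4)$ therefore lies in $D(0,3M/4)$.

Lemma 13 now gives a limit cylinder, infinite in both directions. Take cells $C_j$ converging to one of its slices. For large $j$, the cell $C_j$ meets at most two other cells, so it has at most two walls. After stretching, their normals tend to the direction of the axis.

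Let $F$ be a wall of $C_j$. For large $j$, the facet opposite to $F$ cannot lie in $\partial Q_j$, since the limit cylinder has no supporting hyperplane orthogonal to its axis. So that facet is the second wall. Both walls are parallel, and $W_j$ is a row by Lemma 4, a contradiction. $\square$

Finally, we determine the order of Barney's margin.

**Theorem 15.** *For every $d\ge2$ there are constants $c_d,C_d>0$ with the following property. Let $Q\subset\mathbb R^d$ be a box, let $n\ge3$ and $n\rho>\sqrt2$, and put $\varepsilon=\min\{1,n\rho-\sqrt2\}$. Then*
$$c_d\,\varepsilon^2\ \le\ \inf_W\mu(W)\ \le\ C_d\,\varepsilon^2 .$$

**Proof of the upper bound.** We may assume that $\varepsilon$ is smaller than a constant depending on $d$. Wilma plays a row along the longest side. Use the normalization of Lemma 8. Then $r=n\rho$, and by Lemma 11 we may take $\alpha=1+\varepsilon/\sqrt2$. Also $|s|\le3\sqrt d$.

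If $|y_0|>3\sqrt d$, Lemma 8 gives $A(p)\le1$. Otherwise the identity $2y_0=t-x(2-x)/t$ shows that $t$ and $x/t$ are bounded. Then $\delta=O(t)=O(1)$. Since $\delta_+^2\ge\delta^2+4$, the bracket in (5) is at most a negative constant. Hence
$$A(p)-1\le-\Omega(t^2)+O(\varepsilon t)\le O(\varepsilon^2).$$
Summing over Barney's $n$ points, with $|Q|=2n$, gives the bound.

**Proof of the lower bound.** Suppose it fails. Then there is a sequence of boxes and white sets, normalized as in this section, with $\mu/\varepsilon^2\to0$. We omit the index of the sequence. Choose $\eta>0$ with
$$\mu/\eta\to0\qquad\text{and}\qquad\eta/\varepsilon^2\to0.$$
We will find a region in which no point steals more than $\frac12+2\eta$, and then exhibit a point there that does.

*Step 1: Almost all cells are good.* As in [5], large regions far from all white points favor Barney. Let $Z=\{x\in Q:\operatorname{dist}(x,W)>\Lambda\}$. If $Z\neq\emptyset$, then $L_1\ge\Lambda/\sqrt d$. So by (8) we can fix $\Lambda=\Lambda(d)$ such that $|Q\cap D(x,\Lambda/2)|\ge4$ for all $x\in Z$.

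Take a maximal set $X\subseteq Z$ with mutual distances greater than $\Lambda$, and put $N=Q\cap\bigcup_{x\in X}D(x,\Lambda/2)$. Then $|N|\ge4\,\#X$. The balls $D(x,\Lambda)$ cover $Z$, so convexity of $Q$ gives $|Z|\le2^d|N|$.

Barney steals $N$ by playing $X$. With his other points he takes at least half of $C(w)\setminus N$ in the $n-\#X$ cells where this set is largest. His total is at least
$$|N|+\left(1-\frac{\#X}n\right)\frac{n-|N|}2\ \ge\ \frac n2+\frac{|N|}4 .$$
Thus $|Z|\le2^{d+2}\mu n$.

A cell not contained in $D(w,2\Lambda)$ has at least a $4^{-d}$ fraction of its volume in $Z$. To see this, shrink it by the factor $1/4$ toward its point farthest from $w$.

Call $w$ and its cell *good* if
$$\beta(w)\le\eta,\qquad\big||C(w)|-1\big|\le\eta,\qquad C(w)\subseteq D(w,2\Lambda),$$
and *bad* otherwise. By Lemma 1 and the bound on $|Z|$, there are $O(\mu n/\eta)=o(n)$ bad sites.

*Step 2: Profitable points are rare.* Call $p\in Q$ *profitable* if all cells meeting $D(p,2\Lambda)$ are good and $A(p)>\frac12+2\eta$. Such a point steals nothing at distance exactly $2\Lambda$. Since $S(p)$ is convex and contains $p$, we have $S(p)\subseteq D(p,2\Lambda)$.

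Let $Y$ be a maximal set of profitable points with mutual distances greater than $8\Lambda$. No cell meets two of the sets $S(p)$, $p\in Y$. Barney plays $Y$ and skips, for each $p\in Y$, one cell containing $p$. In every other cell he takes a half that avoids these sets. His total is at least $n/2+\eta\,\#Y-\sum_w\beta(w)$. By Lemma 1, $\#Y\le2\mu n/\eta=o(n)$.

*Step 3: Passing to a row.* By (8), a ball of radius $M\ge1$ contains $O(M^d)$ good sites. We can therefore choose a good site whose distance from all bad sites and from $Y$ tends to infinity. (For bounded $n$, both sets are eventually empty.) Make this site the origin, and fix $M$.

If a bad cell meets $D(0,M)$, then some point of that ball lies in both a good and a bad cell. This puts a bad site in $D(0,M+2\Lambda)$. Also, every profitable point is within $8\Lambda$ of $Y$. As $M$ is arbitrary, eventually all cells meeting $D(0,M)$ are good, and
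$$A(p)\le\tfrac12+2\eta\qquad\text{for all }p\in Q\cap D(0,M).\tag{9}$$
So Lemma 13 applies. Since $n\ge3$, the limit has at least three slices.

*Step 4: The row is accurate to $O(\eta)$.* Return to the unstretched boxes. Rescale lengths so that $Q=I\times K$, where $I$ has length $2n$ and lies along the limit axis, and $K=\prod_k[-r_k,r_k]$. The scaling factors stay between positive constants, because the limit slices have positive finite thickness.

We keep $|Q|=n$, so the volume of a set is half its mean length over $K$. The number $r=\max_kr_k$ is bounded along the sequence. Whichever side is the axis, $r\ge n\rho\ge\sqrt2+\varepsilon$.

Take three cells converging to consecutive slices, with sites $(x_i,g_i)$ for $i=-1,0,1$. Eventually the $i$th cell contains $[x_i-\frac12,x_i+\frac12]\times K$, and the middle cell has no neighbors besides the other two.

Tilt the hyperplane $\xi=x_i$ to $\xi=x_i+(z_k-g_{ik})/(4r_k)$. This changes the volume of the cell on one side by $|g_{ik}|/(8r_k)$. Both hyperplanes contain the site, so the change is at most $2\eta$. Hence $g_i=O(\eta)$.

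Over $K$, the two walls of the middle cell therefore lie at $\xi=(x_0+x_{\pm1})/2+O(\eta)$. The parts of this cell on the two sides of $\xi=x_0$ each have volume $\frac12+O(\eta)$. It follows that $x_{\pm1}=x_0\pm2+O(\eta)$.

*Step 5: Barney's move.* We use the sideways move of [6]. Choose $k$ with $r_k=r$, let $t=\varepsilon/r$, and put $p=(x_0,\,g_0+te_k)$. The points of $Q$ closer to $p$ than to the three sites are given by
$$z_k>\frac t2+O(\eta),\qquad|\xi-x_0|<1+\frac{t(2z_k-t)}4+O(\eta).$$
They satisfy $|\xi-x_0|\le\frac32+O(\eta)$. So they lie in the three cells and are stolen. Integrating, and using $r-t/2\ge\sqrt2+\varepsilon/2$, we find
$$A(p)\ \ge\ \frac12+\frac t{8r}\Big(\big(r-\tfrac t2\big)^2-2\Big)-O(\eta)\ \ge\ \frac12+\frac{\varepsilon^2}{8r^2}-O(\eta).$$
Since $r$ is bounded and $\eta=o(\varepsilon^2)$, this contradicts (9). $\square$

## 6 Conclusion

We have determined the winner on all boxes and on all convex planar boards, and the order of Barney's margin on boxes for $n\ge3$.

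One case of the general problem remains open: exceptional boards with $d\ge3$ and $3\le n<n_0(d)$. We conjecture that Theorem 14 holds there as well, that is, that every safe set with $n\ge2$ is a row. A proof would have to handle cells that are not cylinders. For example, the six points $\pm e_i$ cut the rhombic dodecahedron $\{z\in\mathbb R^3:|z_i|+|z_j|\le2\text{ for }i\ne j\}$ into congruent octahedra, each symmetric about its site.

The constants $n_0(d)$ and $c_d$ come from compactness, and explicit values would be of interest. It is also natural to ask whether they can be chosen independently of the dimension.

## References

[1] H.-K. Ahn, S.-W. Cheng, O. Cheong, M. Golin, R. van Oostrum. Competitive facility location: the Voronoi game. *Theoret. Comput. Sci.* 310 (2004), 457–467.

[2] M. de Berg, S. Kisfaludi-Bak, M. Mehr. On one-round discrete Voronoi games. *ISAAC 2019*, LIPIcs 149, 37:1–37:17.

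[3] M. de Berg, G. van Wordragen. Improved bounds for discrete Voronoi games. arXiv:2602.16518.

[4] T. Byrne, S. P. Fekete, J. Kalcsics, L. Kleist. Competitive location problems: balanced facility location and the one-round Manhattan Voronoi game. arXiv:2011.13275.

[5] O. Cheong, S. Har-Peled, N. Linial, J. Matoušek. The one-round Voronoi game. *Discrete Comput. Geom.* 31 (2004), 125–138.

[6] S. P. Fekete, H. Meijer. The one-round Voronoi game replayed. *Comput. Geom.* 30 (2005), 81–94.

[7] H. Groemer. *Geometric Applications of Fourier Series and Spherical Harmonics.* Cambridge University Press, 1996.

[8] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory.* 2nd ed., Cambridge University Press, 2014.
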